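\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[textwidth=15cm,textheight=22.7cm,centering]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Shadowing and Stability via Finitely Supported Corrections]{Shadowing, Generalized Pseudo-Hyperbolicity and Topological Stability via Finitely Supported Corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dragi\v cevi\'c and Pituk recently showed that shadowing, generalized pseudo-hyperbolicity and topological stability coincide for every sequence of invertible bounded linear operators on a Banach space. We give a short elementary proof of their theorem. It rests on one correction step, which halves a finitely supported error and lengthens its support by a fixed amount. Repeating this step yields continuity and exponential decay at the same time. The proof needs neither the Bartle--Graves theorem nor the perturbation of right inverses, and its only outside tool is a partition of unity.
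\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Shadowing and stability of linear systems are usually derived from a splitting of each vector into a part that decays in the future and a part that decays in the past. Generalized hyperbolicity provides such a splitting through linear projections, but an operator with the shadowing property need not be generalized hyperbolic; see~\cite{MTS,P}. Dragi\v cevi\'c and Pituk~\cite{DP2} found the right substitute, \emph{generalized pseudo-hyperbolicity}, in which the projections are replaced by continuous homogeneous maps. For the equation
\begin{equation*}
x_{n+1}=T_nx_n,\qquad n\in\mathbb Z,
\end{equation*}
with invertible coefficients that need not be uniformly bounded, their main theorem \cite[Theorem~3.1]{DP2} reads
\begin{equation*}
\text{shadowing}
\,\Longleftrightarrow\,
\text{generalized pseudo-hyperbolicity}
\,\Longleftrightarrow\,
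\text{topological stability}.
\end{equation*}

The difficulty lies in deducing generalized pseudo-hyperbolicity from shadowing. Shadowing supplies bounded solutions of the inhomogeneous equation, one forcing term at a time, whereas one needs solutions that decay exponentially and depend continuously on the data. The proof in~\cite{DP2}, which extends the autonomous argument of~\cite{DP1}, meets these two requirements separately. The difference operator is realized as a closed operator on $\ell_\infty(\mathbb Z,X)$, and its domain is given the graph norm. The Bartle--Graves theorem then provides a continuous homogeneous right inverse. A nonlinear Neumann series transfers this inverse to a family of weighted difference operators, and removing the weights produces a decaying Green family.

We meet both requirements with one geometric series. Given a forcing term supported in a finite interval, take a bounded solution and cut it off linearly over $N$ further steps on each side. For a suitable fixed~$N$, the remaining error is less than half the size of the forcing term. Since this is an open and convex condition, a partition of unity makes the choice continuous in the data. If we start with a unit impulse and repeat the step, then the $k$th correction has size $O(2^{-k})$ and reaches at most $(k+1)N$ steps from the impulse. The sum of the corrections therefore decays exponentially.

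The ingredients have precedents. Linear cutoffs and successive halving were used by Bernardes and Peris~\cite[Theorem~1]{BP} to pass from finite shadowing to shadowing. Closer still is the argument of Dragi\v cevi\'c~\cite[Proposition~3.3]{D}, who used them to pass from solvability in~$\ell_\infty$ to solvability in~$c_0$ for uniformly bounded coefficients. Tikhomirov~\cite{T} combined continuous selections for finite-time problems with successive corrections, assuming generalized hyperbolicity. Gluing approximate solutions, iterating, and averaging over the circle is the classical mechanism behind the Bartle--Graves theorem~\cite{BG,Mi}, and trading the length of a support against the size of an error is familiar from band matrices~\cite{DMS}. Our contribution is to run this mechanism once, on finitely supported sequences, while keeping track of the supports. Compared with~\cite{DP2}, this has the following effects.
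\vskip5pt
\begin{itemize}
\item The weighted operators and the perturbation theorem for right inverses disappear, because the decay is read off from the supports.
\vskip3pt
\item No closed operator or graph norm is needed, because each step involves only finitely many coefficients.
\vskip3pt
\item No selection theorem or open mapping theorem is invoked.
\end{itemize}
\vskip5pt

After fixing the terminology in Section~\ref{notation}, we state the theorem and its autonomous version in Section~\ref{mainres} and prove them in Section~\ref{proofs}. The robustness theorems of~\cite{DP2} are separate results and are not treated here.

\section{Notation and definitions}\label{notation}

We work in a complex Banach space $X\ne\{0\}$ with unit sphere~$S$ and identity map~$I$. Write $GL(X)$ for the invertible bounded linear operators on~$X$, and $Homeo(X)$ for the homeomorphisms of~$X$ onto itself. Let $H(X)$ consist of the continuous maps $C\colon X\to X$ with $C(\alpha v)=\alpha C(v)$ for all $\alpha\in\mathbb C$ and $v\in X$, and put $\|C\|:=\sup_{v\in S}\|C(v)\|$. For $X$-valued maps and sequences, $\|\cdot\|_\infty\in[0,\infty]$ is the supremum norm.

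A sequence $(g_n)_{n\in\mathbb Z}$ in $Homeo(X)$ has an \emph{evolution family} $g(m,n)\in Homeo(X)$, determined by
\begin{equation*}
g(n,n)=I,\qquad g(m+1,n)=g_m\circ g(m,n),\qquad m,n\in\mathbb Z.
\end{equation*}
From now on, $(T_n)_{n\in\mathbb Z}$ is a sequence in $GL(X)$ with evolution family $T(m,n)$. For any sequence $x=(x_m)_{m\in\mathbb Z}$ in~$X$, bounded or not, put
\begin{equation*}
(\mathcal Lx)_m:=x_m-T_{m-1}x_{m-1},\qquad m\in\mathbb Z.
\end{equation*}
We call $x$ a \emph{trajectory} if $\mathcal Lx=0$, that is, if $x_m=T(m,0)x_0$ for all~$m$. The next three definitions are those of~\cite{DP2}.

\begin{definition}\label{shad}
The sequence $(T_n)_{n\in\mathbb Z}$ has the \emph{shadowing property} if to each $\epsilon>0$ there corresponds $\delta>0$ such that, whenever $\|\mathcal Lx\|_\infty\le\delta$, some trajectory~$q$ satisfies $\|x-q\|_\infty\le\epsilon$.
\end{definition}

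In this case, $\delta=1/K$ works for $\epsilon=1$ if $K$ is a large enough positive integer. We call any such $K$ a \emph{shadowing constant}.

\begin{definition}\label{stab}
The sequence $(T_n)_{n\in\mathbb Z}$ is \emph{topologically stable} if to each $\epsilon>0$ there corresponds $\delta>0$ with the following property. If $g_n\in Homeo(X)$ and $\|g_n-T_n\|_\infty\le\delta$ for all~$n$, then there are continuous maps $h_n\colon X\to X$ with
\begin{equation}\label{semiconj}
h_{n+1}\circ g_n=T_n\circ h_n\quad\text{and}\quad\|h_n-I\|_\infty\le\epsilon,\qquad n\in\mathbb Z.
\end{equation}
\end{definition}

\begin{definition}\label{gph}
The sequence $(T_n)_{n\in\mathbb Z}$ is \emph{generalized pseudo-hyperbolic} if, for some $D,\lambda>0$ and some maps $C_n\in H(X)$, $n\in\mathbb Z$,
\begin{equation}\label{gphest}
\begin{aligned}
\|T(m,n)C_n\|&\le De^{-\lambda|m-n|},&\qquad m&\ge n,\\
\|T(m,n)(I-C_n)\|&\le De^{-\lambda|m-n|},&\qquad m&\le n.
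\end{aligned}
\end{equation}
\end{definition}

For a single operator $T\in GL(X)$, the three notions are defined by taking $T_n=T$ and requiring $g_n$, $h_n$ and $C_n$ to be independent of~$n$. We call $T$ \emph{surjectively hyperbolic} if $\alpha I-T$ is onto whenever $|\alpha|=1$.

\section{Main results}\label{mainres}

The first theorem is \cite[Theorem~3.1]{DP2}, supplemented by the constants that our proof gives. No uniform bound on $\|T_n\|$ or $\|T_n^{-1}\|$ is assumed.

\begin{theorem}\label{thm1}
For every sequence $(T_n)_{n\in\mathbb Z}$ in $GL(X)$, these three properties are equivalent:
\begin{enumerate}
\item[\rm (i)] shadowing;
\item[\rm (ii)] generalized pseudo-hyperbolicity;
\item[\rm (iii)] topological stability.
\end{enumerate}
If $K$ is a shadowing constant, then \eqref{gphest} can be achieved with $D=4K$ and $\lambda=(\log2)/(3K)$.
\end{theorem}

Its counterpart for one operator is \cite[Theorem~3.2]{DP2}.

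\begin{theorem}\label{thm2}
For every $T\in GL(X)$, these four properties are equivalent:
\begin{enumerate}
\item[\rm (i)] shadowing;
\item[\rm (ii)] surjective hyperbolicity;
\item[\rm (iii)] generalized pseudo-hyperbolicity;
\item[\rm (iv)] topological stability.
\end{enumerate}
\end{theorem}

\begin{remark}
The new part of our proof of Theorem~\ref{thm1} is (i)~$\Rightarrow$~(ii). For the two easier implications we give the arguments of~\cite{DP2} in compact form; the series used for (ii)~$\Rightarrow$~(iii) appears in~\cite{MTS} for a single operator with a linear splitting. In Theorem~\ref{thm2}, the statements (i)~$\Leftrightarrow$~(ii) and (iv)~$\Rightarrow$~(i) predate~\cite{DP2} and are quoted here, as they are there. They play no role in the proof of Theorem~\ref{thm1}.
\end{remark}

\section{Proof of the main results}\label{proofs}

We use one fact from general topology \cite[Theorems~41.4 and~41.7]{Mu}. Every open cover $(U_i)$ of a metric space has a \emph{subordinate partition of unity}: there are continuous functions $\rho_i\ge0$ with locally finite supports such that $\rho_i=0$ outside~$U_i$ and $\sum_i\rho_i=1$.

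By a \emph{family} we mean a sequence $x=(x_m)_{m\in\mathbb Z}$ of continuous maps $x_m\colon S\to X$. We write $x(v):=(x_m(v))_{m\in\mathbb Z}$ and $\|x\|_\infty:=\sup_{m,v}\|x_m(v)\|$. Applying $\mathcal L$ for each~$v$ gives another family~$\mathcal Lx$. A sequence or a family is \emph{supported in} an interval if its terms vanish at all indices outside that interval.

Here is the correction step.

\begin{proposition}\label{step}
Let $K$ be a shadowing constant for $(T_n)_{n\in\mathbb Z}$, and put $N:=3K$. Let $a\le b$ be integers, let $r>0$, and let $y$ be a family supported in $[a,b]$ with $\|y\|_\infty\le r$. Then there is a family~$x$ such that $x$ and $\mathcal Lx$ are supported in $[a-N,b+N]$ and
\begin{equation*}
\|x\|_\infty\le Kr,\qquad \|y-\mathcal Lx\|_\infty\le r/2.
\end{equation*}
\end{proposition}

\begin{proof}
Fix $u\in S$. As the operators $T_m$ are invertible, recursion in both directions from $p_0=0$ gives a sequence~$p$ with $\mathcal Lp=y(u)$. Shadowing $p/(Kr)$ and scaling back, we find a trajectory~$q$ such that $z:=p-q$ satisfies
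\begin{equation}\label{bounded}
\mathcal Lz=y(u),\qquad \|z\|_\infty\le Kr.
\end{equation}
Cut $z$ off by setting
\begin{equation*}
w^u_m:=\varphi_{m+1}z_m,\qquad\text{where}\quad
\varphi_m:=\max\Bigl\{0,\,1-\frac{\operatorname{dist}(m,[a,b])}{N}\Bigr\}.
\end{equation*}
Since $T_{m-1}z_{m-1}=z_m-y_m(u)$ and $\varphi=1$ on $[a,b]$, we have
\begin{equation*}
(\mathcal Lw^u)_m=\varphi_{m+1}z_m-\varphi_m\bigl(z_m-y_m(u)\bigr)
=y_m(u)+(\varphi_{m+1}-\varphi_m)z_m .
\end{equation*}
Hence $w^u$ and $\mathcal Lw^u$ are supported in $[a-N,b+N]$. From~\eqref{bounded} and $|\varphi_{m+1}-\varphi_m|\le1/N$ we get
\begin{equation*}
\|w^u\|_\infty\le Kr,\qquad \|y(u)-\mathcal Lw^u\|_\infty\le Kr/N=r/3.
\end{equation*}

The set
\begin{equation*}
U_u:=\{v\in S:\|y(v)-\mathcal Lw^u\|_\infty<r/2\}
\end{equation*}
therefore contains~$u$. It is open, because only finitely many coordinates are involved. Take a partition of unity $(\rho_u)_{u\in S}$ subordinate to $(U_u)_{u\in S}$ and define the family
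\begin{equation*}
x(v):=\sum_{u\in S}\rho_u(v)\,w^u,\qquad v\in S.
\end{equation*}
Then $x(v)$ is a finite convex combination of sequences $w^u$ with $v\in U_u$, and $y(v)-\mathcal Lx(v)$ is the same combination of the sequences $y(v)-\mathcal Lw^u$. The assertions about supports and norms follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
\textit{(i) $\Rightarrow$ (ii).}
Let $K$ be a shadowing constant, and put $N:=3K$, $D:=4K$ and $\lambda:=(\log 2)/N$. Fix $n\in\mathbb Z$. Let $y^{(0)}$ be the impulse at time~$n$, that is, $y^{(0)}_n(v):=v$ and $y^{(0)}_m:=0$ for $m\ne n$. Repeated application of Proposition~\ref{step} gives families $x^{(k)}$ and $y^{(k+1)}:=y^{(k)}-\mathcal Lx^{(k)}$, $k\ge0$, such that
\begin{equation*}
\begin{aligned}
\|y^{(k)}\|_\infty&\le2^{-k},&\qquad y^{(k)}_m&=0\quad\text{for }|m-n|>kN,\\
\|x^{(k)}\|_\infty&\le K2^{-k},&\qquad x^{(k)}_m&=0\quad\text{for }|m-n|>(k+1)N.
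\end{aligned}
\end{equation*}
The series $x:=\sum_{k\ge0}x^{(k)}$ converges uniformly, so $x$ is a family with $\|x\|_\infty\le2K$. Only the terms with $k\ge|m-n|/N-1$ contribute to~$x_m$, whence
\begin{equation}\label{decay}
\|x_m(v)\|\le 4K\,2^{-|m-n|/N}=De^{-\lambda|m-n|},\qquad m\in\mathbb Z,\quad v\in S.
\end{equation}
Each $T_m$ is continuous, so in every coordinate we may apply $\mathcal L$ term by term:
\begin{equation*}
\mathcal Lx=\sum_{k\ge0}\bigl(y^{(k)}-y^{(k+1)}\bigr)=y^{(0)}.
\end{equation*}
With $c:=x_n$, this says that $x_m=T_{m-1}x_{m-1}$ for $m\ne n$ and $T_{n-1}x_{n-1}(v)=c(v)-v$. Thus
\begin{equation*}
x_m(v)=\begin{cases}
T(m,n)c(v), & m\ge n,\\
-T(m,n)\bigl(v-c(v)\bigr), & m<n.
\end{cases}
\end{equation*}
Combining this with~\eqref{decay} and with $\|v-c(v)\|\le1+2K\le D$, we obtain, for all $v\in S$,
\begin{equation}\label{sphere}
\begin{aligned}
\|T(m,n)c(v)\|&\le De^{-\lambda|m-n|},&\qquad m&\ge n,\\
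\|T(m,n)(v-c(v))\|&\le De^{-\lambda|m-n|},&\qquad m&\le n.
\end{aligned}
\end{equation}

To make $c$ homogeneous, average it over the circle:
\begin{equation}\label{average}
C_n(sv):=\frac{s}{2\pi}\int_0^{2\pi}e^{-i\theta}c(e^{i\theta}v)\,d\theta,\qquad s\ge0,\quad v\in S.
\end{equation}
Since $c$ is bounded and continuous, $C_n$ is continuous at~$0$ and, by dominated convergence, at every other point. Translating~$\theta$ shows that $C_n$ commutes with unimodular scalars, so $C_n\in H(X)$. The same formula with $v\mapsto v-c(v)$ in place of~$c$ yields $I-C_n$. As $T(m,n)$ passes under the integral, \eqref{sphere} implies~\eqref{gphest}.
\medskip

\textit{(ii) $\Rightarrow$ (iii).}
Given $\epsilon>0$, define $\delta>0$ by $D\delta\sum_{j\in\mathbb Z}e^{-\lambda|j|}=\epsilon$. Let $g_n\in Homeo(X)$ satisfy $\|g_n-T_n\|_\infty\le\delta$ for all~$n$. For $n\in\mathbb Z$ and $v\in X$, consider the orbit $p_m:=g(m,n)(v)$ and its errors
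\begin{equation*}
d_m:=(\mathcal Lp)_m=(g_{m-1}-T_{m-1})(p_{m-1}),\qquad m\in\mathbb Z.
\end{equation*}
Each $d_m$ depends continuously on~$v$ and has norm at most~$\delta$. Put
\begin{equation}\label{hdef}
h_n(v):=v-\sum_{m\le n}T(n,m)C_m(d_m)+\sum_{m>n}T(n,m)(I-C_m)(d_m).
\end{equation}
By~\eqref{gphest}, the term with index~$m$ has norm at most $D\delta e^{-\lambda|m-n|}$. Hence both series converge uniformly in~$v$, the map $h_n$ is continuous, and $\|h_n-I\|_\infty\le\epsilon$.

The pairs $(n,v)$ and $(n+1,g_n(v))$ determine the same orbit~$p$, and so the same errors~$d_m$. Since $T_nT(n,m)=T(n+1,m)$, all terms with $m\ne n+1$ cancel in the difference
\begin{equation*}
h_{n+1}(g_n(v))-T_nh_n(v)=(p_{n+1}-T_np_n)-C_{n+1}(d_{n+1})-(I-C_{n+1})(d_{n+1})=0.
\end{equation*}
This proves~\eqref{semiconj}.
\medskip

\textit{(iii) $\Rightarrow$ (i).}
Let $\delta$ correspond to~$\epsilon$ in Definition~\ref{stab}, and let $x$ be a sequence in~$X$ with $\|\mathcal Lx\|_\infty\le\delta$. The homeomorphisms $g_n(v):=T_nv+(\mathcal Lx)_{n+1}$ satisfy $\|g_n-T_n\|_\infty\le\delta$ and $g_n(x_n)=x_{n+1}$. If $h_n$ are the maps in~\eqref{semiconj}, then $q_n:=h_n(x_n)$ defines a trajectory with $\|x-q\|_\infty\le\epsilon$.
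\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
\textit{(i) $\Rightarrow$ (iii).}
Apply Theorem~\ref{thm1} with $T_n=T$. Since $T(m,n)=T^{m-n}$, the single map $C:=C_0$ serves for every~$n$ in~\eqref{gphest}.
\medskip

\textit{(iii) $\Rightarrow$ (iv).}
Use~\eqref{hdef} with $T_n=T$, $C_n=C$ and $g_n=g$. Both $T(n,m)=T^{n-m}$ and $d_m=(g-T)(g^{m-n-1}(v))$ depend on the indices only through $m-n$. Hence $h_n$ does not depend on~$n$, as required.
\medskip

\textit{(iv) $\Rightarrow$ (i) $\Leftrightarrow$ (ii).}
Every topologically stable $T\in GL(X)$ has the shadowing property \cite[Corollary~15]{BCDFP}. For $T\in GL(X)$, shadowing and surjective hyperbolicity coincide \cite[Theorem~2.2]{DP1}.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm1} gives slightly more. First, the bound in~\eqref{bounded} is used only on $[a-N,b+N]$. It therefore suffices to assume in~(i) that the approximation in Definition~\ref{shad} is possible on every finite interval, with $\delta$ independent of the interval. For a single operator, this recovers the equivalence of finite shadowing and shadowing from \cite[Theorem~1]{BP}. Second, Theorem~\ref{thm1} holds for real Banach spaces, with real homogeneity in the definition of $H(X)$: replace~\eqref{average} by $C_n(sv):=\frac s2\bigl(c(v)-c(-v)\bigr)$.
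\end{remark}

\end{document}
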